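\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\B}{\mathbb B}
\newcommand{\cP}{\mathcal P}
\newcommand{\cO}{\mathcal O}
\newcommand{\cW}{\mathcal W}
\newcommand{\cB}{\mathcal B}
\newcommand{\ud}{\mathrm d}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\step}[1]{\medskip\noindent\textit{#1}}
\title{Uniform in time weak propagation of chaos\\ near strange attractors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the weak error of a system of $N$ weakly interacting diffusions on the torus can be $O(1/N)$ uniformly in time even when the limiting Fokker-Planck equation has positive Lyapunov exponents. We assume that this equation has a partially hyperbolic attractor near which smooth ensembles of solutions relax exponentially fast. After a time of order $\log N$, the law of the empirical measure is then within $O(1/N)$ of the physical (SRB) measure of the attractor, whatever the initial configuration in the basin. If finitely many Fourier modes of the initial law are smoothly randomised, the particles follow the limiting equation at this rate from time zero on. The bounds hold up to times exponential in $N$, and for all times under an accessibility condition. We also compute the $1/N$ correction to the invariant law. All the assumptions are verified for equations on the circle whose attractor carries any given exponentially mixing, volume preserving Anosov flow. In these examples the rate is exact.
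\end{abstract}

\section{Introduction}

Let $\cP$ be the space of probability measures on $\T^d=\R^d/\mathbb Z^d$. Given a drift $b:\T^d\times\cP\to\R^d$ and independent Brownian motions $W^1,\dots,W^N$, we consider
\begin{equation}\label{eq:part}
\ud Y^i_t=b(Y^i_t,\mu^N_t)\,\ud t+\ud W^i_t,\qquad \mu^N_t=\frac1N\sum_{i=1}^N\delta_{Y^i_t}.
\end{equation}
As $N\to\infty$, the empirical measure follows the nonlinear Fokker-Planck equation
\begin{equation}\label{eq:FP}
\partial_tm=\tfrac12\Delta m+F(m),\qquad F(m)=-\operatorname{div}\bigl(b(\cdot,m)m\bigr),
\end{equation}
whose semiflow we call $S_t$. We ask what remains of this approximation over an infinite time horizon when $S_t$ is chaotic.

\subsection{State of the art}

\textit{Errors in finite time.} For independent initial positions of law $\mu$ and a smooth functional $\Phi$, the weak error $\E\Phi(\mu^N_t)-\Phi(S_t\mu)$ is $O(1/N)$ on bounded intervals \cite{MMW,CST}. The constant is governed by the second derivative of $U_t=\Phi\circ S_t$, and in general it grows exponentially with $t$.

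\step{Long time analysis.} Delarue and Tse \cite{DT} made this bound uniform in time when \eqref{eq:FP} has a globally attracting, linearly stable equilibrium. They did the same for rotation invariant functionals of the supercritical Kuramoto model. In both cases the derivatives of $U_t$ decay pointwise. Other uniform estimates rest on convexity, weak interaction or logarithmic Sobolev inequalities \cite{DEGZ,LL,DGPS,BD,AL}. For reversible systems on the circle with several wells, Banerjee \cite{Ban} finds the exact exponential time at which propagation of chaos modulo rotations breaks down. Chan-ashing and Cormier \cite{CC} prove exponentially long confinement near stable equilibria without reversibility. Along a circle of equilibria or a limit cycle, the phase diffuses on the time scale $N$ \cite{BGP,LP}. In all these works nearby solutions of the limiting equation stay close to each other in the region under study.

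\step{Chaotic limits.} On a strange attractor, the fluctuations of size $N^{-1/2}$ become macroscopic in a time of order $\log N$, and only statistical statements can survive. The attractor carries uncountably many invariant measures, which the large deviation principle of \cite{DG} does not tell apart. Finite dimensional theory suggests that noise selects the SRB measure \cite{Kif,You} and that averages respond linearly to it \cite{Rue,Dol04,GL,BL}. SRB measures also exist for partially hyperbolic attractors in Hilbert spaces \cite{LLL}. The effect of finite size noise on the response of mean field systems was explored, largely numerically, by Wormell and Gottwald \cite{WG} for coupled maps. The finite dimensional theory does not apply to \eqref{eq:part}: the empirical measure is atomic, it has no smooth dependence on a macroscopic initial condition, and its noise is not Gaussian. We know of no earlier result that identifies the limit of the invariant law of \eqref{eq:part} on a strange attractor, even without a rate.

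\subsection{Our contribution}

We show that stability of individual solutions can be replaced by stability of ensembles, with no loss in the rate. Let $\Lambda$ be a partially hyperbolic attractor of \eqref{eq:FP}. Suppose that smooth finite dimensional ensembles of initial data near $\Lambda$ converge exponentially fast to a measure $\rho$. These assumptions concern the deterministic equation only. Theorem \ref{thm:main} gives the following.
\begin{enumerate}
\item From any initial configuration in the basin, $|\E\Phi(\mu^N_t)-\int\Phi\,\ud\rho|\le C/N$ for $t\ge A\log N$.
\item Suppose that $m$ is drawn from a smooth finite dimensional ensemble $\vartheta$ near $\Lambda$, and that the particles are initially independent with law $m$. Then
\[
\sup_{t\ge0}\Bigl|\E\Phi(\mu^N_t)-\int\Phi(S_tm)\,\vartheta(\ud m)\Bigr|\le \frac CN .
\]
\item The invariant law of $\mu^N$ equals $\rho$ plus an explicit correction of order $1/N$, up to $o(1/N)$.
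\end{enumerate}
As stated, these results need a condition that excludes competing attractors. Without it, the first two hold up to time $e^{cN}$. Theorem \ref{thm:ex} supplies chaotic examples. It also shows that the rate is exact and that the randomisation in the second statement cannot be removed.

\step{Strategy of proof.} As in \cite{CST,DT}, the error is $1/N$ times the time integral of a second derivative of $U_t$, evaluated at the empirical measure. This derivative may now grow exponentially. We prove that its \emph{averages along unstable leaves} decay exponentially, and that the law of $\mu^N_t$ behaves like such an average. The second fact is needed with an error smaller than a large power of $1/N$, because it is applied to a function whose size is a power of $N$. To obtain it we couple $\mu^N$ with a diffusion that has a smooth stochastic flow.

The use of leaves and of integration by parts along them comes from Dolgopyat \cite{Dol04} and Gou\"ezel and Liverani \cite{GL}. The auxiliary diffusion is a regularised Dean-Kawasaki equation, in the spirit of \cite{CFIR,DJP}. We take a triangular square root of its covariance, which gives a pathwise comparison.

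\step{Further prospects.} We work with smooth coefficients, whereas \cite{DT} allows drifts that are merely bounded in space. Theorem \ref{thm:main} applies to pair interactions, but the chaotic examples that we construct are not of this form. Non-uniformly hyperbolic attractors and subexponential mixing are not covered.

\subsection{Organisation and notations}

Section \ref{se:2} contains the expansion of the error and the assumptions. Section \ref{se:3} states and proves the main theorem, and Section \ref{se:4} constructs the examples. Two standard estimates are proved in the Appendix.

Let $e_0=1,e_1,e_2,\dots$ be the real orthonormal Fourier basis, with $-\Delta e_j=\omega_j^2e_j$ and $\omega_j$ non-decreasing. For a distribution $x$, put $x_j=\langle x,e_j\rangle$ and $\|x\|_{-\ell}^2=\sum_j(1+\omega_j)^{-2\ell}x_j^2$. The space $H_\ell$ consists of the distributions with $x_0=0$ and $\|x\|_{-\ell}<\infty$. We fix
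\[
s=d+8,\qquad H=H_s,\qquad \|\cdot\|=\|\cdot\|_{-s},\qquad X=1+H .
\]
Then $\cP$ is a compact convex subset of $X$, and $\dist$ is the distance in $X$. We write $V_J$ for the span of $e_1,\dots,e_J$, and $\Pi_J$ for the projection on the modes $0,\dots,J$. Constants $C,c$ never depend on $N$ or on the running time. We always assume that $N$ is large, since the bounds for the other $N$ follow by increasing $C$.

\section{Main method of proof}\label{se:2}

\subsection{Master equation}

Throughout, we assume:
\begin{description}
\item[(Reg)] The map $m\mapsto b(\cdot,m)$ extends to distributions of mass one. For each integer $\ell\ge s$ it is $C^\infty$ from $1+H_\ell$ to $C^\ell(\T^d;\R^d)$, with derivatives bounded on bounded sets.
\end{description}
A real function $\Phi$ with the same regularity on each $1+H_\ell$ is called an \emph{observable}. Smooth pair interactions $\int B(x,y)m(\ud y)$ satisfy (Reg), and $\langle m^{\otimes k},h\rangle$ is an observable if $h$ is smooth.

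We multiply $F$ by a smooth function of $\|x\|$ that has compact support and equals one within distance $2$ of $\cP$. This leaves the dynamics near $\cP$ unchanged and makes $S_t$ a global semiflow on $X$, with bounded orbits. The next lemma is proved in the Appendix.

\begin{lemma}\label{lem:flow}
There is a convex neighbourhood $\cO=\{x\in X:\dist(x,\cP)<a\}$ of $\cP$ such that:
\begin{enumerate}
\item[(i)] Each derivative of $S_t$ is bounded on $X$, locally uniformly in $t$, and the bound grows at most exponentially in $t$.
\item[(ii)] For each $\ell\ge s$, the maps $S_t$, $t\le1$, extend from $\cO$ to an $H_\ell$-neighbourhood of fixed radius. They have bounded derivatives as maps into $1+H_\ell$, and $S_1$ has bounded derivatives as a map into $X$.
\item[(iii)] The densities $S_tm$, for $t\ge1$ and $m\in\cP$, lie between two positive constants. The same holds for $t\ge0$ if $m$ ranges over densities that lie between two positive constants.
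\end{enumerate}
\end{lemma}

Fix an observable $\Phi$ and put
\begin{equation}\label{eq:G}
U_t=\Phi\circ S_t,\qquad G_t(x)=\sum_{i,j\ge1}\langle x,\nabla e_i\cdot\nabla e_j\rangle\,D^2U_t(x)(e_i,e_j).
\end{equation}
Write $U_t=U_{t-1}\circ S_1$ for $t\ge1$. Lemma \ref{lem:flow} then shows that, on $\cO$, the first three derivatives of $U_t$ are multilinear forms on $H_\ell$ of norm at most $C_\ell e^{Lt}$, where $L$ \emph{does not depend on} $\ell$. In particular the series in \eqref{eq:G} converges. For a function $\Psi$ on $\cO$, let $|\Psi|_\ell$ be the sum of $\sup_\cO|\Psi|$ and of its Lipschitz constant for $\|\cdot\|_{-\ell}$. Then
\begin{equation}\label{eq:crude}
|U_t|_\ell+|G_t|_\ell\le C_\ell e^{Lt}.
\end{equation}
For $x\in\cP$ we have $\frac12\Delta x+F(x)\in H$, and the master equation reads $\partial_tU_t(x)=DU_t(x)(\frac12\Delta x+F(x))$.

\subsection{Expansion along the particle system}

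By It\^o's formula,
\begin{equation}\label{eq:mart}
\ud\mu^N_t=\bigl(\tfrac12\Delta\mu^N_t+F(\mu^N_t)\bigr)\ud t+\ud\mathfrak m_t,\qquad
\ud[\mathfrak m_i,\mathfrak m_j]_t=\tfrac1N\langle\mu^N_t,\nabla e_i\cdot\nabla e_j\rangle\,\ud t,
\end{equation}
where $\mathfrak m$ is a martingale. We apply It\^o's formula in $H$ to $r\mapsto U_{t-r}(\mu^N_r)$. The master equation cancels the first order terms, which leaves the identity of \cite{CST,DT}:
\begin{equation}\label{eq:exp}
\E\Phi(\mu^N_t)=\E U_\tau(\mu^N_{t-\tau})+\frac1{2N}\int_0^\tau\E G_r(\mu^N_{t-r})\,\ud r,\qquad 0\le\tau\le t .
\end{equation}

The trace of the bracket of $\mathfrak m$ in $H_{s-2}$ grows at rate at most $C/N$. The next lemma uses only this property.

\begin{lemma}\label{lem:conc}
Let $\ud Z=(\frac12\Delta Z+F(Z))\ud t+\ud\mathfrak m$, where $\mathfrak m$ is a continuous martingale with the above property. For each $t_0$ there is $c>0$ such that, for all $a>0$,
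\[
\PP\Bigl(\sup_{t\le t_0}\|Z_t-S_tZ_0\|>a\Bigr)\le2e^{-ca^2N}.
\]
\end{lemma}

\begin{proof}
The stochastic convolution equals $\mathfrak m_t+\frac12\int_0^t\Delta e^{(t-r)\Delta/2}\mathfrak m_r\,\ud r$. The mild formulation and Gronwall's lemma thus bound the supremum by $C\sup_{t\le t_0}\|\mathfrak m_t\|_{-(s-2)}$. A continuous Hilbert valued martingale whose bracket has trace at most $\sigma^2$ exceeds the level $a$ with probability at most $2e^{-a^2/(2\sigma^2)}$, see \cite{KS}.
\end{proof}

\subsection{Main assumptions}

Let $\Lambda\subset\cP$ be compact, with $S_t\Lambda=\Lambda$ for all $t$. Its basin is $\cB=\{m\in\cP:\dist(S_tm,\Lambda)\to0\}$. Below, $a_0,\lambda,\lambda_0>0$ and $C_0\ge1$ are constants.
\begin{description}
\item[(Att)] If $x\in X$ and $\dist(x,\Lambda)\le a_0$, then $\dist(S_tx,\Lambda)\le C_0e^{-\lambda t}\dist(x,\Lambda)$.
\item[(Hyp)] There are projections $P_m$ of $H$, of finite rank $u\ge0$ and norm continuous in $m\in\Lambda$, with $DS_t(m)P_m=P_{S_tm}DS_t(m)$. Their ranges $E^u_m$ and kernels $E^{cs}_m$ satisfy
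\[
\|DS_t(m)v\|\ge C_0^{-1}e^{\lambda t}\|v\|\quad(v\in E^u_m),\qquad
\limsup_{t\to\infty}\frac1t\log\sup_{m\in\Lambda}\bigl\|DS_t(m)|_{E^{cs}_m}\bigr\|\le0 .
\]
\item[(Mix)] There are integers $J_0,k_0$ and a number $\bar\Phi$ with the following property. If $\dist(x,\Lambda)\le a_0/2$ and $g$ is a smooth function on $V_{J_0}$ supported in the ball of radius $a_0/2$, then
\[
\Bigl|\int_{V_{J_0}}\bigl(\Phi(S_t(x+y))-\bar\Phi\bigr)g(y)\,\ud y\Bigr|\le Ce^{-\lambda_0t}\|g\|_{C^{k_0}} .
\]
\item[(Acc)] For every $m\in\cP$ and $\varepsilon>0$ there is a bounded measurable control $\mathsf c:[0,t]\to C^s(\T^d;\R^d)$ with $\int_0^t\|\mathsf c_r\|_\infty^2\ud r\le\varepsilon$, such that \eqref{eq:FP} with drift $b+\mathsf c$ takes $m$ into $\cB$ at time $t$.
\end{description}

Conditions (Att) and (Hyp) describe a partially hyperbolic attractor. Neutral directions are allowed, such as the direction of the flow or those generated by symmetries. Condition (Mix) is imposed on the one observable under study. If it holds for all observables, then $\bar\Phi=\int\Phi\,\ud\rho$ for an invariant probability $\rho$ on $\Lambda$, the physical measure. The case $u=J_0=0$ corresponds to the two settings of \cite{DT}: a stable equilibrium, or a stable circle of equilibria with $\Phi$ constant on it.

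Condition (Acc) holds whenever $\cB$ is dense in $\cP$. Indeed, take $m'\in\cB$ close to $m$ and interpolate linearly from $S_tm$ to $S_tm'$ during $t\in[1,2]$. The resulting path $\tilde m$ solves \eqref{eq:FP} up to a small smooth residual $q$ of mean zero, and $\mathsf c=-\nabla\Delta^{-1}q/\tilde m$ produces this residual.

\section{Uniform weak propagation of chaos near an attractor}\label{se:3}

Call a probability $\vartheta$ on $\cP$ \emph{$J$-diffuse} if it has a smooth compactly supported density on an affine space $\bar m+V_J$, and its support consists of smooth positive densities. The associated initial law of the particles is $\int m^{\otimes N}\vartheta(\ud m)$. For each $N$, the elliptic diffusion \eqref{eq:part} has a unique invariant law. We call $\pi^N$ the corresponding law of the empirical measure.

\begin{theorem}\label{thm:main}
Assume {\rm(Reg)}, {\rm(Att)} and {\rm(Hyp)}, and let $\Phi$ be an observable satisfying {\rm(Mix)}. There are $A,c,\delta_*>0$ and an integer $J_1$ such that the following holds, with $t_N=e^{cN}$ in general and $t_N=\infty$ under {\rm(Acc)}.
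\begin{enumerate}
\item[(i)] For each compact $\mathcal C\subset\cB$ there is $C$ such that, for every initial configuration with $\mu^N_0\in\mathcal C$,
\[
\bigl|\E\Phi(\mu^N_t)-\bar\Phi\bigr|\le\frac CN,\qquad A\log N\le t<t_N .
\]
\item[(ii)] Let $\vartheta$ be $J$-diffuse for some $J\ge J_1$, and supported within distance $\delta_*$ of $\Lambda$. For the associated initial law,
\[
\sup_{0\le t<t_N}\Bigl|\E\Phi(\mu^N_t)-\int\Phi(S_tm)\,\vartheta(\ud m)\Bigr|\le\frac CN .
\]
\item[(iii)] Under {\rm(Acc)}, $|\int\Phi\,\ud\pi^N-\bar\Phi|\le C/N$. If moreover {\rm(Mix)} holds for all observables, then $\int G_t\,\ud\rho$ decays exponentially and
\begin{equation}\label{eq:resp}
\int\Phi\,\ud\pi^N=\int\Phi\,\ud\rho+\frac1{2N}\int_0^\infty\!\!\int G_t\,\ud\rho\,\ud t+o\Bigl(\frac1N\Bigr).
\end{equation}
\end{enumerate}
\end{theorem}

Take $\Phi(m)=\langle m^{\otimes k},h\rangle$ and exchangeable initial data. If (Mix) holds for all observables, then (i) says that the law of $k$ particles is within $O(1/N)$ of $\int m^{\otimes k}\rho(\ud m)$ when tested against a smooth $h$. The particles thus become independent conditionally on a random profile with law $\rho$.

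Subsections \ref{ss:leaves} and \ref{ss:decay} are deterministic. Subsections \ref{ss:meta} to \ref{ss:reg} deal with the particles, and Subsection \ref{ss:end} combines the two.

\subsection{Unstable leaves}\label{ss:leaves}

We first fix the constants. Increasing $C_0$, we may assume $\|P_m\|\le C_0$. Put
\[
\lambda_1=\frac{\lambda_0}{J_0+k_0+1},\qquad \alpha=\frac{\lambda_1}4,\qquad \varepsilon_0=\frac{\lambda_1}{12},
\]
\[
E=C_0^{-1}e^{\lambda T},\qquad \kappa=1+\sup_{t\le2T,\,m\in\Lambda}\bigl\|DS_t(m)|_{E^{cs}_m}\bigr\|,\qquad\bar\kappa=(1+2C_0)^2\kappa .
\]
By (Hyp), $\log\kappa=o(T)$. We choose $T\ge1$ so large that
\begin{equation}\label{eq:T}
E\ge100\kappa,\qquad 4\bar\kappa^3\le e^{\varepsilon_0T}.
\end{equation}
We then put $A=3T+2/\alpha+1$ and $K=LA+3$, and take an even integer $p>4K+4+u$. It is increased once in the proof of Lemma \ref{lem:chop}.

Let $\B_\delta$ be the closed ball of radius $\delta$ in $\R^u$. For a smooth map $f$ on $\B_\delta$ with values in $X$ or $H$, put
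\[
\|f\|_\cW=\sum_{j\le5}\|D^jf\|_\infty+\|D^6f\|_{L^p}.
\]
By Morrey's inequality this is equivalent to the $W^{6,p}$ norm. Composition on the left with a map having bounded derivatives is Lipschitz on $\cW$-bounded sets.

\begin{definition}
A \emph{leaf} at $m\in\Lambda$ is a smooth map $\gamma(\theta)=x+I\theta+g(\theta)$ on $\B_\delta$. Here $\|x-m\|\le\delta$, the map $I:\R^u\to E^u_m$ is a linear isometry, and $g$ takes values in $E^{cs}_m$, with
\[
g(0)=0,\qquad \|Dg\|_\infty\le1,\qquad \|D^jg\|_\infty\le R_j\ \ (2\le j\le5),\qquad\|D^6g\|_{L^p}\le R_6 .
\]
A \emph{density} is a smooth function with compact support in the interior of $\B_{\delta/2}$. It may change sign or take values in a Banach space.
\end{definition}

We write $\|\cdot\|_1$ for the $L^1$ norm in $\theta$, and $\|\varphi\|_{4,1}=\|\varphi\|_1+\|D^4\varphi\|_1$. We often use the interpolation inequality
\begin{equation}\label{eq:interp}
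\|D^j\varphi\|_1\le\epsilon\|D^k\varphi\|_1+C_\epsilon\|\varphi\|_1\qquad(j<k,\ \epsilon>0).
\end{equation}
If $u=0$, leaves are points, integrals are evaluations, and derivatives in $\theta$ vanish.

\begin{lemma}\label{lem:chop}
One can choose $\delta>0$, as small as desired, and then $R_2,\dots,R_6$, so that the following holds with $\eta=\delta/2$. Let $\gamma$ be a leaf, let $t\in[T,2T]$, and let $f$ be smooth with $\|f-S_t\circ\gamma\|_\cW\le\eta$. There are at most $C$ leaves $\gamma_i=f\circ h_i$, and linear maps $\Theta\mapsto\Theta_i$ on densities, such that
\begin{gather}
\int\Xi(f)[\Theta]\,\ud\theta=\sum_i\int\Xi(\gamma_i)[\Theta_i]\,\ud\theta,\label{eq:chop1}\\
\sum_i\|\Theta_i\|_1=\|\Theta\|_1,\qquad\sum_i\|D^k\Theta_i\|_1\le\tfrac12\|D^k\Theta\|_1+C\|\Theta\|_1\quad(1\le k\le4).\label{eq:chop2}
\end{gather}
Here $\Xi$ is any bounded measurable function with values in the dual of the space in which $\Theta$ takes its values. The derivatives of $h_i$ up to order five are bounded by $C$.
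\end{lemma}

\begin{proof}
Let $\gamma=x+I\theta+g$ be a leaf at $m$. It lies within $3\delta$ of $m$. Fix $\theta_i\in\B_{\delta/2}$ and put $x_i=f(\theta_i)$. If $3\delta\le a_0$, then (Att) and \eqref{eq:T} give $m_i\in\Lambda$ with $\|x_i-m_i\|\le\delta$. Choose an isometry $I_i$ onto $E^u_{m_i}$ and write
\[
f(\theta)=x_i+I_ia(\theta)+c(\theta),\qquad c(\theta)\in E^{cs}_{m_i}.
\]

\step{First Step: first derivatives.} As $\delta\to0$ we have $P_{m_i}=P_{S_tm}+o(1)$ and $DS_t(\gamma(\theta))=DS_t(m)+o(1)$, uniformly in all the data and regardless of the $R_j$. By invariance of the splitting,
\[
Da=I_i^{-1}P_{m_i}DS_t(m)I+o(1),\qquad Dc=DS_t(m)Dg+o(1).
\]
The first term of $Da$ is a constant matrix that expands by at least $E-o(1)$. For small $\delta$ we therefore have $|a(\theta)-a(\theta')|\ge\frac E2|\theta-\theta'|$ and $\|Dc\|\le\kappa$. By the contraction principle, the image under $a$ of the ball of radius $\delta/2$ about $\theta_i$ contains $\B_\delta$. Let $h_i=a^{-1}$ on $\B_\delta$ and $g_i=c\circ h_i$. Then $\|Dh_i\|\le2/E$ and $\|Dg_i\|\le2\kappa/E\le1$.

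\step{Second Step: higher derivatives.} Let $2\le j\le6$, and let $C_j$ denote constants that depend on $R_2,\dots,R_{j-1}$ but not on $R_j$. Since $D^jg$ takes values in $E^{cs}_m$, we have pointwise
\[
\|D^ja\|+\|D^jc\|\le(1+\kappa)\|D^jg\|+C\|D^j(f-S_t\circ\gamma)\|+C_j .
\]
Differentiate $c=g_i\circ a$ $j$ times. The top order terms are $D^jg_i(Da,\dots,Da)$ and $Dg_i\,D^ja$. Because $(2/E)^j(1+\kappa)\le1/4$, induction on $j$ gives
\[
\|D^jg_i\|\circ a\le\tfrac14\|D^jg\|+C\|D^j(f-S_t\circ\gamma)\|+C_j .
\]
We can thus choose $R_2,\dots,R_5$ successively so that $g_i$ satisfies the same bounds as $g$. For $j=6$ we take $L^p$ norms. The change of variables costs a factor $\sup|\det Da|^{1/p}$. Since $\|Da\|\le C_T$, with $C_T$ depending only on $T$, this factor is at most $2$ for large $p$. A large $R_6$ is then preserved as well, and $\gamma_i=f\circ h_i$ is a leaf at $m_i$.

\step{Third Step: densities.} The set $h_i(\B_{\delta/2})$ contains the ball of radius $\delta/(2C_T)$ about $\theta_i$. Cover $\B_{\delta/2}$ by finitely many such open balls, take a subordinate partition of unity $(\chi_i)$ with $\chi_i\ge0$, and put
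\[
\Theta_i=(\chi_i\Theta)\circ h_i\,|\det Dh_i| .
\]
A change of variables gives \eqref{eq:chop1} and the first part of \eqref{eq:chop2}. The chain rule gives
\[
\sum_i\|D^k\Theta_i\|_1\le(2/E)^k\|D^k\Theta\|_1+C\sum_{j<k}\|D^j\Theta\|_1,
\]
and \eqref{eq:interp} completes the proof.
\end{proof}

We take $\delta$ so small that the $4C_0\delta$-neighbourhood of $\Lambda$ lies in $\cO$. A \emph{disc} is a smooth map $f$ with $\|f-S_r\circ\gamma\|_\cW\le\eta_1$ for some leaf $\gamma$ and some $r\in[0,T]$. We choose $\eta_1\le\eta$ so that this implies $\|S_T\circ f-S_{T+r}\circ\gamma\|_\cW\le\eta/2$. Discs take values in $\cO$. For $\Psi$ on $\cO$ we define
\[
\beta(\Psi)=\sup\Bigl\{\Bigl|\int\varphi\,\Psi(f)\,\ud\theta\Bigr|:\ f\text{ a disc},\ \varphi\text{ a real density},\ \|\varphi\|_{4,1}\le1\Bigr\}.
\]

\subsection{Decay of the averaged derivatives}\label{ss:decay}

Let $H^{\otimes k}$ be the projective tensor power, with $H^{\otimes0}=\R$. Its dual is the space of bounded $k$-linear forms. For $0\le k\le3$ and a small $\varpi>0$, put
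\[
[\Psi]_k=\sup\Bigl\{\Bigl|\int D^k\Psi(\gamma)[\Theta]\,\ud\theta\Bigr|:\ \gamma\text{ a leaf},\ \|\Theta\|_1+\varpi\|D^{k+1}\Theta\|_1\le1\Bigr\},
\]
where $\Theta$ is an $H^{\otimes k}$-valued density.

\begin{lemma}\label{lem:LY}
If $\varpi$ is small enough, then $[U_t]_k\le Ce^{\varepsilon_0t}$ for $k\le3$.
\end{lemma}

\begin{proof}
We claim that, for smooth $\Psi$,
\begin{equation}\label{eq:LY}
[\Psi\circ S_T]_k\le2\bar\kappa^k[\Psi]_k+C\sum_{j<k}[\Psi]_j .
\end{equation}
Iteration gives $[U_{nT+r}]_k\le C(1+n)^3(2\bar\kappa^3)^n$ for $r\le T$, and the lemma follows from \eqref{eq:T}.

To prove the claim, take a leaf $\gamma$ at $m$ and an admissible $\Theta$, and apply Lemma \ref{lem:chop} to $f=S_T\circ\gamma$. In the Fa\`a di Bruno formula for $D^k(\Psi\circ S_T)$, the terms containing $D^j\Psi$ with $j<k$ contribute at most $C[\Psi]_j$. The remaining term is
\[
\sum_i\int D^k\Psi(\gamma_i)\bigl[\mathsf L_i^{\otimes k}\Theta_i\bigr]\ud\theta,\qquad \mathsf L_i=DS_T(\gamma\circ h_i).
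\]
The operator $\mathsf Q_i=D\gamma_i\,I_i^{-1}P_{m_i}$ is the projection on the tangent space of $\gamma_i$ along $E^{cs}_{m_i}$, and its norm is at most $2C_0$. Let $\mathsf Q$ be the analogous projection for $\gamma$, at the point $h_i(\theta)$. Since $\mathsf L_i$ maps the tangent space of $\gamma$ to that of $\gamma_i$,
\[
\mathsf R_i:=(1-\mathsf Q_i)\mathsf L_i=(1-\mathsf Q_i)\mathsf L_i(1-\mathsf Q).
\]
The range of $1-\mathsf Q$ is $E^{cs}_m$, on which $\|\mathsf L_i\|\le\kappa$ for our small $\delta$. Hence $\|\mathsf R_i\|\le\bar\kappa$.

Now expand $\mathsf L_i^{\otimes k}=(\mathsf R_i+\mathsf Q_i\mathsf L_i)^{\otimes k}$. By symmetry of $D^k\Psi$, each term other than $\mathsf R_i^{\otimes k}$ is a finite sum of integrals of the form
\[
\int D^k\Psi(\gamma_i)[\partial_{\theta_a}\gamma_i\otimes\Theta']\,\ud\theta=-\int D^{k-1}\Psi(\gamma_i)[\partial_{\theta_a}\Theta']\,\ud\theta ,
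\]
where $\Theta'$ is bounded in $W^{k+1,1}$. These terms contribute at most $C[\Psi]_{k-1}$. Finally, by \eqref{eq:chop2} and \eqref{eq:interp},
\[
\sum_i\Bigl(\|\mathsf R_i^{\otimes k}\Theta_i\|_1+\varpi\|D^{k+1}(\mathsf R_i^{\otimes k}\Theta_i)\|_1\Bigr)\le(\bar\kappa^k+C\varpi)\|\Theta\|_1+\varpi\bar\kappa^k\|D^{k+1}\Theta\|_1 ,
\]
where $C$ does not depend on $\varpi$. This is at most $2\bar\kappa^k$ for small $\varpi$, which proves \eqref{eq:LY}.
\end{proof}

The next proposition replaces the pointwise decay of the derivatives of $U_t$ used in \cite{DT}.

\begin{proposition}\label{prop:decay}
We have
\begin{equation}\label{eq:decay}
\beta(U_t-\bar\Phi)+\beta(G_t)\le Ce^{-\alpha t}.
\end{equation}
Moreover, let $f$ be a disc, $\varphi$ a real density, and $v,v':\B_\delta\to H_\ell$ smooth maps whose $\cW$-norms, computed in $H_\ell$, are at most one. Then
\begin{equation}\label{eq:D2}
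\Bigl|\int\varphi\,D^2U_t(f)(v,v')\,\ud\theta\Bigr|\le C_\ell e^{-\alpha t}\|\varphi\|_{4,1}.
\end{equation}
\end{proposition}

\begin{proof}
For times at most $T$ the bounds follow from Lemma \ref{lem:flow}, so we prove them at time $t+T$. By polarisation we may take $v=v'$, and we normalise $\|\varphi\|_{4,1}=1$. For $\zeta\in\R$ and $y\in V_{J_0}$, put
\[
f_{\zeta,y}=S_{T-1}\circ S_1(f+\zeta v)+y,\qquad \mathcal F(\zeta,y)=\int\varphi\,\bigl(U_t(f_{\zeta,y})-\bar\Phi\bigr)\ud\theta ,
\]
where $S_1$ is extended as in Lemma \ref{lem:flow}(ii). There is $\zeta_0>0$, depending on $\ell$, such that Lemma \ref{lem:chop} applies to $f_{\zeta,y}$ whenever $|\zeta|,|y|\le\zeta_0$. The derivatives of $\mathcal F$ of order at most three are sums of integrals $\int D^kU_t(f_{\zeta,y})[\Theta]\,\ud\theta$, with $k\le3$ and $\|\Theta\|_{4,1}\le C$. By Lemmas \ref{lem:chop} and \ref{lem:LY}, they are bounded by $Ce^{\varepsilon_0t}$.

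Let $g$ be a mollifier on $V_{J_0}$ at scale $\epsilon=\zeta_0e^{-\lambda_1t}$. For each $\theta$, apply (Mix) at $x=f_{\zeta,0}(\theta)$. This gives $|\int\mathcal F(\zeta,y)g(y)\ud y|\le C\epsilon^{-J_0-k_0}e^{-\lambda_0t}$, and hence
\[
|\mathcal F(\zeta,0)|\le C\epsilon e^{\varepsilon_0t}+C\epsilon^{-J_0-k_0}e^{-\lambda_0t}\le Ce^{(\varepsilon_0-\lambda_1)t}.
\]
Taking $\zeta=0$ bounds $\beta(U_{t+T}-\bar\Phi)$. Next, Taylor's formula with step $h=\zeta_0e^{-\lambda_1t/3}$ gives
\[
|\partial_\zeta^2\mathcal F(0,0)|\le4h^{-2}\sup_\zeta|\mathcal F(\zeta,0)|+h\sup_\zeta|\partial^3_\zeta\mathcal F(\zeta,0)|\le Ce^{(\varepsilon_0-\lambda_1/3)t}=Ce^{-\alpha t}.
\]
This is \eqref{eq:D2}.

To bound $\beta(G_t)$, apply \eqref{eq:D2} to each term of \eqref{eq:G}, with the density $\varphi\,\langle f,\nabla e_i\cdot\nabla e_j\rangle$ and with $\ell=s+d+3$. The term $(i,j)$ is at most $C(\omega_i+\omega_j)^{s+2}(\omega_i\omega_j)^{-\ell}e^{-\alpha t}$, and these bounds are summable.
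\end{proof}

\subsection{Metastability}\label{ss:meta}

\begin{lemma}\label{lem:trap}
For $0<a\le a_0$ there are $c_a,C>0$ with the following properties.
\begin{enumerate}
\item[(i)] If $Z$ is as in Lemma \ref{lem:conc} and $\dist(Z_0,\Lambda)\le a$, then, for all $t$,
\[
\PP\Bigl(\sup_{r\le t}\dist(Z_r,\Lambda)>2C_0a\Bigr)\le C(1+t)e^{-c_aN}.
\]
\item[(ii)] Under {\rm(Acc)}, for every initial configuration and every $t\ge e^{c_aN/2}$,
\[
\PP\bigl(\dist(\mu^N_t,\Lambda)>2C_0a\bigr)\le Ce^{-c_aN/2}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Choose $t_0$ with $C_0e^{-\lambda t_0}\le1/2$. Suppose that $Z$ stays within $a/2$ of the deterministic orbit during a time $t_0$. Then it stays within $2C_0a$ of $\Lambda$ and ends within $a$ of it. Lemma \ref{lem:conc} and a union bound give (i).

For (ii), put $\varepsilon=c_a/4$. By (Acc), continuity in the initial condition and compactness of $\cP$, there are finitely many controls, of cost at most $\varepsilon$ and of duration at most some $t_*$, such that every $m\in\cP$ is taken within $a/2$ of $\Lambda$ by one of them. Add the control associated with $\mu^N_0$ to the drift of every particle, and call $\tilde\PP$ the resulting law. The proof of Lemma \ref{lem:conc} shows that, under $\tilde\PP$, the empirical measure comes within $a$ of $\Lambda$ with probability at least $1/2$. By Girsanov's theorem, $\E[(\ud\tilde\PP/\ud\PP)^2]\le e^{\varepsilon N}$. By the Cauchy-Schwarz inequality, the same event has $\PP$-probability at least $e^{-\varepsilon N}/4$.

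This bound is uniform in the initial configuration. The Markov property therefore shows that $\mu^N$ comes within $a$ of $\Lambda$ during $[t-e^{2\varepsilon N},t]$, except with probability $Ce^{-2\varepsilon N}$. We apply (i) from the first such time.
\end{proof}

\subsection{A diffusion with a smooth flow}\label{ss:diff}

Let $\mathcal K$ be the union of $S_1\cP$ and, in case (ii) of the theorem, the support of $\vartheta$. By Lemma \ref{lem:flow}(iii), the densities $S_tm$ with $m\in\mathcal K$ and $t\ge0$ take values in some interval $[4c_*,C_*]$, with $c_*>0$. Call a configuration \emph{regular} if its empirical measure lies within $N^{-1/4}$ of $\mathcal K$. Put
\[
n=N^{1/(40(s+d))},\qquad J_N=\max\{j:\omega_j\le n\},\qquad
\Gamma^{(j)}(x)=\Bigl(\frac{\langle x,\nabla e_i\cdot\nabla e_{i'}\rangle}{\omega_i\omega_{i'}}\Bigr)_{1\le i,i'\le j}.
\]
The matrix $\Gamma^{(j)}(x)$ depends only on the modes $x_i$ with $\omega_i\le2\omega_j$. If $x$ is a density with values in $[4c_*,C_*]$, then its spectrum lies in this interval.

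Let $\psi$ be a smooth positive function on $\R$, equal to one constant outside a compact set, with $\psi(z)=z-c_*$ on $[2c_*,2C_*]$. For $j\le J_N$, let $\sigma_j(x)\in\R^{J_N}$ be the last row of the Cholesky factor of $\psi(\Gamma^{(j)}(x))$, completed by zeros. Cholesky factors of leading blocks are leading blocks of the Cholesky factor. The matrix $\sigma$ with rows $\sigma_j$ therefore satisfies
\begin{equation}\label{eq:chol}
\sigma\sigma^{\top}(x)+c_*\mathrm{Id}=\Gamma^{(J_N)}(x)\qquad\text{whenever }\ 2c_*\le\Gamma^{(J_N)}(x)\le2C_* .
\end{equation}

On uniformly positive and bounded matrices, the Cholesky map $\Gamma\mapsto\mathsf C$ has derivatives that are bounded in Hilbert-Schmidt norm, uniformly in the dimension. This follows by iterating $D\mathsf C[\Delta]=\mathsf C\,\mathrm{low}(\mathsf C^{-1}\Delta\mathsf C^{-\top})$, where $\mathrm{low}$ keeps the strictly lower part and half of the diagonal. The same holds for $\Gamma\mapsto\psi(\Gamma)$, by Fourier inversion and Duhamel's formula for $e^{\mathrm it\Gamma}$. Hence $|\sigma_j|\le C$, and for $k\ge1$,
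\begin{equation}\label{eq:sigma}
|D^k\sigma_j(x)(v^1,\dots,v^k)|\le C_k\prod_{a=1}^k\Bigl(n^d\max_{\omega_i\le2\omega_j}|v^a_i|\Bigr).
\end{equation}

Let $B,B'$ be independent Brownian motions in $\R^{J_N}$, and consider
\begin{equation}\label{eq:M}
\ud M_t=\bigl(\tfrac12\Delta M_t+F(M_t)\bigr)\ud t+\frac1{\sqrt N}\sum_{j=1}^{J_N}\omega_je_j\bigl(\sigma_j(M_t)\cdot\ud B_t+\sqrt{c_*}\,\ud B'_{j,t}\bigr).
\end{equation}
We write $M_t(x)$ for the solution started from $x\in X$, and $Q_t$ for its semigroup. Lemmas \ref{lem:conc} and \ref{lem:trap}(i) apply to $M$. By \eqref{eq:sigma} and the choice of $n$, the noise coefficient and its first six derivatives are $O(N^{-1/4})$ in Hilbert-Schmidt norm. This gives the following lemma, proved in the Appendix.

\begin{lemma}\label{lem:sflow}
If $f$ is smooth and $\|f\|_\cW\le R$, then $M_t\circ f$ has a smooth version, and
\[
\E\|M_t\circ f-S_t\circ f\|_\cW^p\le C_RN^{-p/4},\qquad t\le T .
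\]
\end{lemma}

From now on, functions on $\cO$ are extended by zero to $X$.

\begin{proposition}\label{prop:approx}
There is $\ell$ such that, for every regular initial configuration with $\dist(\mu^N_0,\Lambda)\le\delta/2$ and every function $\Psi$ on $\cO$,
\[
\bigl|\E\Psi(\mu^N_t)-Q_t\Psi(\Pi_{J_N}\mu^N_0)\bigr|\le CN^{-K}|\Psi|_\ell,\qquad t\le A\log N .
\]
\end{proposition}

\begin{proof}
\textit{First Step: the coupling.} Apply Lemma \ref{lem:conc} on $[0,1]$ and on the intervals $[j,j+2]$, $j\in\mathbb N$. Except with probability $Ce^{-c\sqrt N}\log N$, the measure $\mu^N_t$ stays within $CN^{-1/4}$ of densities with values in $[4c_*,C_*]$ up to time $A\log N$. Since $n^{s+d}N^{-1/4}\to0$, the condition in \eqref{eq:chol} then holds at $\mu^N_t$.

Let $\xi_j=\sqrt N\,\mathfrak m_j/\omega_j$ for $j\le J_N$. By \eqref{eq:mart}, the bracket of $\xi$ has density $\Gamma=\Gamma^{(J_N)}(\mu^N_t)$. Put $\mathsf S=(\sigma(\mu^N_t),\sqrt{c_*}\,\mathrm{Id})$, and let $\tilde W$ be an independent Brownian motion in $\R^{2J_N}$. As long as the condition in \eqref{eq:chol} holds, define
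\[
\ud(B,B')=\mathsf S^\top\Gamma^{-1}\ud\xi+(\mathrm{Id}-\mathsf S^\top\Gamma^{-1}\mathsf S)\,\ud\tilde W,
\]
and afterwards let $\ud(B,B')=\ud\tilde W$. By L\'evy's theorem $(B,B')$ is a Brownian motion, and $\ud\xi=\mathsf S\,\ud(B,B')$ during the first period.

Let $M$ solve \eqref{eq:M} with this noise and with $M_0=\Pi_{J_N}\mu^N_0$. As $\cP$ is compact, $\dist(M_0,\Lambda)\le\delta$. Let $\tau$ be the first time at which the condition in \eqref{eq:chol} fails at $\mu^N_t$ or $M_t$ leaves $\cO$. By the above and Lemma \ref{lem:trap}(i), $\PP(\tau\le A\log N)\le CN^{-K}$.

\step{Second Step: a weighted norm.} For an integer $l\ge1$, put
\[
w(\omega)=(1+\omega)^{-s}(1+\omega/\sqrt n)^{-l},\qquad\|v\|_w^2=\sum_jw(\omega_j)^2v_j^2 .
\]
We claim that, for $x,x'\in\cO$ and $v=x-x'$,
\begin{equation}\label{eq:wlip}
\|b(x)x-b(x')x'\|_w\le C'\|v\|_w ,
\end{equation}
where $C'$ does not depend on $l$, provided that $N\ge N_0(l)$. Write the left-hand side as the norm of $b(x)v+(b(x)-b(x'))x'$.

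By Young's inequality, multiplication by $b(x)$ has norm at most
\[
\sum_{k\in\mathbb Z^d}|\widehat{b(x)}(k)|\,(1+2\pi|k|)^s\bigl(1+2\pi|k|/\sqrt n\bigr)^l .
\]
The functions $b(x)$ are bounded in every $C^k$. As $n\to\infty$, this sum is therefore eventually bounded by a constant that does not depend on $l$.

For the second term, split $v=v^{\rm lo}+v^{\rm hi}$ at the frequency $n^{1/4}$. By (Reg), its norm is at most
\[
C\|b(x)-b(x')\|_{C^s}\le C\|v^{\rm lo}\|_{-s}+C_l\|v^{\rm hi}\|_{-(s+l)}\le\bigl(C(1+n^{-1/4})^l+C_l(2n^{-1/4})^l\bigr)\|v\|_w .
\]
This proves \eqref{eq:wlip}.

\step{Third Step: the energy estimate.} Apply It\^o's formula to $\|v_t\|_w^2$, with $v=\mu^N-M$ and $t\le\tau$. By \eqref{eq:wlip}, the drift contributes at most
\[
-\|\nabla v\|_w^2+2C'\|\nabla v\|_w\|v\|_w\le C'^2\|v\|_w^2 .
\]
In the modes $j\le J_N$ the additive noises cancel. If $\omega_i\le2\omega_j$, then $w(\omega_j)\le2^{s+l}w(\omega_i)$. By \eqref{eq:sigma}, the It\^o correction from these modes is thus
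\[
\frac1N\sum_{j\le J_N}w(\omega_j)^2\omega_j^2|\sigma_j(\mu^N)-\sigma_j(M)|^2\le\frac{C_ln^{2+3d}}N\|v\|_w^2\le\|v\|_w^2
\]
for large $N$. This is where the triangular form of $\sigma$ is used. For $j>J_N$ we have $w(\omega_j)^2\le n^{-l}(1+\omega_j)^{-2s}$. The It\^o correction from these modes, and also $\|v_0\|_w^2$, are therefore at most $Cn^{-l}$. Gronwall's lemma gives
\[
\E\|v_{t\wedge\tau}\|_w^2\le Cn^{-l}e^{(C'^2+1)t}.
\]
Since $C'$ does not depend on $l$, we can choose $l$ so that this is at most $CN^{-2K}$ for $t\le A\log N$. Finally $\|v\|_{-(s+l)}\le\|v\|_w$, so $\ell=s+l$ is suitable.
\end{proof}

\subsection{Regularity of the law along the leaves}\label{ss:reg}

Fix $\eta_2\in(0,\eta_1]$ such that $\|f-\gamma\|_\cW\le\eta_2$, for a leaf $\gamma$, implies $\|S_t\circ f-S_t\circ\gamma\|_\cW\le\eta_1/2$ for all $t\le T$. We call such a smooth $f$ a \emph{perturbed leaf}. It is in particular a disc.

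The unit vectors of the spaces $E^u_m$ form a compact set. We can therefore fix $J_1$ such that, for $J\ge J_1$ and every flat leaf $x+I\theta$, the map $\tilde I=\Pi_JI$ satisfies
\begin{equation}\label{eq:J1}
\|\tilde I-I\|\le\tfrac12,\qquad\|\theta\mapsto(\tilde I-I)\theta\|_\cW\le\eta_2/2 .
\end{equation}

\begin{lemma}\label{lem:Q}
Let $\Psi$ be bounded and measurable, and put $\beta'=\beta(\Psi)+N^{-K}\sup|\Psi|$. Let $t\le A\log N$.
\begin{enumerate}
\item[(i)] If $f$ is a perturbed leaf and $\varphi$ is a real density, then
\[
\Bigl|\int\varphi\,Q_t\Psi(f)\,\ud\theta\Bigr|\le C\beta'\bigl(\|\varphi\|_1+2^{-t/T}\|D^4\varphi\|_1\bigr).
\]
\item[(ii)] If $\dist(x,\Lambda)\le\delta$ and $t\ge3T\log N$, then $|Q_t\Psi(x)|\le C\beta'$.
\end{enumerate}
\end{lemma}

\begin{proof}
\textit{First Step: proof of {\rm(i)}.} Say that $\Psi'$ has type $(z_1,z_2)$ if
\[
\Bigl|\int\varphi\,\Psi'(f)\,\ud\theta\Bigr|\le z_1\|\varphi\|_1+z_2\|D^4\varphi\|_1
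\]
for all perturbed leaves and real densities. Put $\epsilon_N=CN^{-p/4}\sup|\Psi|$. Let $f$ be a perturbation of $\gamma$, and let $r\le T$. By Lemma \ref{lem:sflow}, $M_r\circ f$ lies within $\eta_1$ of $S_r\circ\gamma$, except with probability $CN^{-p/4}$. Hence $Q_r\Psi$ has type $(\beta(\Psi)+\epsilon_N,\beta(\Psi))$.

Suppose now that $\Psi'$ has type $(z_1,z_2)$ and $\sup|\Psi'|\le\sup|\Psi|$. On the same event, with $r=T$, apply Lemma \ref{lem:chop} to $M_T\circ f$. By \eqref{eq:chop1} and \eqref{eq:chop2}, $Q_T\Psi'$ has type $(z_1+Cz_2+\epsilon_N,z_2/2)$. Iteration gives (i), because $(1+t)N^{-p/4}\le CN^{-K}$.

\step{Second Step: the noise creates a leaf.} If $u=0$, then (ii) is a case of (i). Otherwise let $\gamma=x+I\theta$ be a flat leaf through $x$, and put $\tilde I=\Pi_{J_1}I$. The additive noise in \eqref{eq:M} is $N^{-1/2}\mathsf D\,\ud B'$, with $\mathsf Dy=\sqrt{c_*}\sum_j\omega_jy_je_j$. The matrix $\mathsf E=\mathsf D^{-1}\tilde I$ has singular values bounded above and below, uniformly in $N$ and $x$.

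For a small $t_1>0$, write the orthogonal projection of $B'_{t_1}$ on the range of $\mathsf E$ as $\mathsf E\xi$. Then $\xi$ is a centred Gaussian vector in $\R^u$ with covariance $t_1(\mathsf E^\top\mathsf E)^{-1}$. It is independent of $B$ and of $B''_t=B'_t-(t\wedge t_1)\mathsf E\xi/t_1$. Let $f(\theta)$ be the value at time $T$ of the solution of \eqref{eq:M} started from $x$, with the additive noise replaced by
\[
N^{-1/2}\mathsf D\,\ud B''_t+t_1^{-1}\mathbf 1_{\{t\le t_1\}}\tilde I\theta\,\ud t .
\]
Then $M_T(x)=f(\xi/\sqrt N)$, and $f$ is independent of $\xi$.

Let $f_0$ be the same map with the $B$ and $B''$ terms removed. The proof of Lemma \ref{lem:sflow} gives $\E\|f-f_0\|^p_\cW\le CN^{-p/4}$. At time $t_1$, the noiseless solution and $S_{t_1}(x+\tilde I\theta)$ both equal $e^{t_1\Delta/2}x+\tilde I\theta+O(\sqrt{t_1})$ in $C^6(\B_\delta)$, by the mild formulation. Together with \eqref{eq:J1}, this gives $\|f_0-S_T\circ\gamma\|_\cW\le3\eta/4$ for a fixed small $t_1$. Lemma \ref{lem:chop} therefore applies to $f$, except with probability $CN^{-p/4}$.

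\step{Third Step: proof of {\rm(ii)}.} Let $\varphi_N$ be the law density of $\xi/\sqrt N$, multiplied by a fixed cutoff near the origin. The cutoff removes a mass at most $Ce^{-cN}$, and $\|D^4\varphi_N\|_1\le CN^2$. By independence and the Markov property,
\[
Q_t\Psi(x)=\E\int\varphi_N\,Q_{t-T}\Psi(f)\,\ud\theta+O(e^{-cN}\sup|\Psi|).
\]
Lemma \ref{lem:chop} and (i) bound this by $C\beta'(1+N^22^{-t/T})$. For $t\ge3T\log N$ we have $N^22^{-t/T}\le1$.
\end{proof}

\subsection{End of the proof of Theorem \ref{thm:main}}\label{ss:end}

Put $\tau_N=(2/\alpha)\log N$. By \eqref{eq:crude} and the choice of $K$,
\begin{equation}\label{eq:small}
N^{-K}\bigl(|U_r-\bar\Phi|_\ell+|G_r|_\ell\bigr)\le CN^{-3},\qquad r\le A\log N .
\end{equation}
We apply Lemma \ref{lem:trap} with $a=\delta/(8C_0^2)$, and take $c=c_a/2$ in the theorem.

\step{First Step: proof of {\rm(i)}.} By (Att) and compactness, there is a time $t_{\mathcal C}$ at which all orbits from $\mathcal C$ are within $a/2$ of $\Lambda$. Lemmas \ref{lem:conc} and \ref{lem:trap} give
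\begin{equation}\label{eq:near}
\PP\bigl(\dist(\mu^N_r,\Lambda)>2C_0a\bigr)\le CN^{-K},\qquad t_{\mathcal C}\le r<t_N .
\end{equation}
One unit of time later, by the same two lemmas, the configuration is regular and within $\delta/2$ of $\Lambda$, except with probability $CN^{-K}$. From there we run the system for a time $3T\log N$. Proposition \ref{prop:approx} and Lemma \ref{lem:Q}(ii) give, for every $\Psi$,
\begin{equation}\label{eq:key}
|\E\Psi(\mu^N_r)|\le C\beta(\Psi)+CN^{-K}|\Psi|_\ell,\qquad t_{\mathcal C}+1+3T\log N\le r<t_N .
\end{equation}
Let $A\log N\le t<t_N$. The times in $[t-\tau_N,t]$ belong to this range. By \eqref{eq:decay} and \eqref{eq:small},
\begin{equation}\label{eq:two}
\bigl|\E U_{\tau_N}(\mu^N_{t-\tau_N})-\bar\Phi\bigr|\le CN^{-2},\qquad|\E G_r(\mu^N_{t-r})|\le Ce^{-\alpha r}+CN^{-3}\quad(r\le\tau_N).
\end{equation}
Inserting these bounds in \eqref{eq:exp} proves (i).

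\step{Second Step: the initial sample as a leaf.} Take $\delta_*=\min(\delta,a_0)/4$. By a partition of unity, we may assume that the support of $\vartheta$ has diameter at most $\delta/8$. Choose $m_*\in\Lambda$ within $\delta/4$ of it and an isometry $I$ onto $E^u_{m_*}$, and put $\tilde I=\Pi_JI$. Apply Fubini's theorem in $V_J$, along the range of $\tilde I$. It writes $\vartheta$ as an average of the images of measures $\varphi(\theta)\ud\theta$ under maps $m_\theta=x+\tilde I\theta$. Here $\|x-m_*\|\le\delta$, and the $\varphi$ are densities with $\|\varphi\|_{4,1}\le C$. It suffices to prove uniform bounds for each such pair $(x,\varphi)$.

By Moser's construction \cite{Mos}, there are diffeomorphisms $\mathsf T_m$ of $\T^d$ that send Lebesgue measure to $m$ and depend smoothly on the positive density $m\in\bar m+V_J$. Let $\chi$ be a smooth cutoff on $\bar m+V_J$ that equals one on the support of $\vartheta$ and is compactly supported among positive densities. For independent uniform points $Z^1,\dots,Z^N$ of $\T^d$, put
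\[
v(\theta)=\chi(m_\theta)\Bigl(\frac1N\sum_{i=1}^N\delta_{\mathsf T_{m_\theta}(Z^i)}-m_\theta\Bigr).
\]
On the support of $\varphi$, the measure $m_\theta+v(\theta)$ is the empirical measure of an independent sample from $m_\theta$. Since $s>d/2+7$, the first six derivatives of $v$ are averages of bounded, centred, independent $H$-valued variables. Hence
\begin{equation}\label{eq:v}
\E v(\theta)=0,\qquad\E\|v\|_\cW^p\le CN^{-p/2}.
\end{equation}
Outside an event of probability $CN^{-p/4}$, we have $\|v\|_\cW\le N^{-1/4}$. On the complement of this event, the sample is regular and within $\delta/2$ of $\Lambda$ for all $\theta$ in the support of $\varphi$. Moreover, by \eqref{eq:J1}, $\Pi_{J_N}(m_\theta+v)$ is a perturbed leaf. Proposition \ref{prop:approx} and Lemma \ref{lem:Q}(i) now show that the inequality in \eqref{eq:key} holds for all $r\le A\log N$.

\step{Third Step: proof of {\rm(ii)}.} Let $t\le A\log N$, and use \eqref{eq:exp} with $\tau=t$. By the previous step, \eqref{eq:decay} and \eqref{eq:small}, the integral term is $O(1/N)$. It remains to estimate the sampling error. Since $\E v=0$, Taylor's formula gives
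\[
\E\int\varphi\,\bigl(U_t(m_\theta+v)-U_t(m_\theta)\bigr)\ud\theta=\E\int_0^1(1-\zeta)\int\varphi\,D^2U_t(m_\theta+\zeta v)(v,v)\,\ud\theta\,\ud\zeta .
\]
On the event $\|v\|_\cW\le N^{-1/4}$, the inner integral is at most $C\|v\|_\cW^2$ by \eqref{eq:D2}. (Apply \eqref{eq:D2} to the smooth maps $\Pi_jv$ and let $j\to\infty$.) By \eqref{eq:v}, the expectation of this bound is $O(1/N)$. The other event contributes at most $CN^{-p/4}e^{Lt}\le C/N$.

Now let $A\log N\le t<t_N$. By \eqref{eq:decay}, $|\int U_t\,\ud\vartheta-\bar\Phi|\le CN^{-2}$. Except with probability $CN^{-p/4}$, the initial measure lies in the compact set $\{m\in\cP:\dist(m,\Lambda)\le a_0\}\subset\cB$. So (i) gives $|\E\Phi(\mu^N_t)-\bar\Phi|\le C/N$, and (ii) follows.

\step{Fourth Step: proof of {\rm(iii)}.} For the stationary system, \eqref{eq:near} holds at all times by Lemma \ref{lem:trap}(ii). Therefore \eqref{eq:two} holds, which gives the first claim. It also gives
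\[
N\Bigl(\int\Phi\,\ud\pi^N-\bar\Phi\Bigr)=\frac12\int_0^{\tau_N}\!\!\int G_r\,\ud\pi^N\,\ud r+O(1/N),\qquad\Bigl|\int G_r\,\ud\pi^N\Bigr|\le Ce^{-\alpha r}\quad(r\le\tau_N).
\]
Suppose that (Mix) holds for all observables. The first claim, applied to polynomials in the Fourier modes, shows that $\pi^N\to\rho$ weakly. Each $G_r$ is continuous on $\cP$, so dominated convergence gives \eqref{eq:resp}. \qed

\section{Model with a strange attractor}\label{se:4}

Let $\mathsf X^t$ be a smooth Anosov flow on a closed connected manifold $\Sigma$. Assume that it preserves a smooth probability $\mathrm{vol}$ and that, for some $\lambda_0>0$ and all Lipschitz $g,h$,
\begin{equation}\label{eq:cor}
\Bigl|\int g\cdot h\circ\mathsf X^t\,\ud\mathrm{vol}-\int g\,\ud\mathrm{vol}\int h\,\ud\mathrm{vol}\Bigr|\le Ce^{-\lambda_0t}\|g\|_{\rm Lip}\|h\|_{\rm Lip}.
\end{equation}
This holds for every smooth contact Anosov flow \cite{Liv}, for instance the geodesic flow of a closed hyperbolic surface. After a constant time change, we may assume that $\|D\mathsf X^t\|\le Ce^{|t|}$.

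\subsection{Main result}

\begin{theorem}\label{thm:ex}
Let $d=1$. There are a drift $b$, which is a smooth function of the position and of finitely many Fourier modes of $m$, and a Lipschitz embedding $\iota:\Sigma\to\cP$, with the following properties.
\begin{enumerate}
\item[(i)] $S_t\circ\iota=\iota\circ\mathsf X^t$. The set $\Lambda=\iota(\Sigma)$ satisfies {\rm(Att)}, {\rm(Acc)} and {\rm(Hyp)} with $u\ge1$. Every observable satisfies {\rm(Mix)}, with $\rho=\iota_\#\mathrm{vol}$. All of Theorem \ref{thm:main} thus holds with $t_N=\infty$.
\item[(ii)] The coefficient of $1/N$ in \eqref{eq:resp} is positive for some observable.
\item[(iii)] For every $\mu\in\cP$ and every choice of initial configurations, there is an observable for which $\sup_{t\ge0}|\E\Phi(\mu^N_t)-\Phi(S_t\mu)|$ does not tend to zero.
\end{enumerate}
\end{theorem}

\subsection{Construction of the drift}

Embed $\Sigma$ in $\R^k$, with $k>\dim\Sigma$. In a tubular neighbourhood of radius $3\varrho$, write $z=\pi(z)+\nu(z)$, with $\pi(z)\in\Sigma$ and $\nu(z)$ normal to $\Sigma$. Lift the generator of $\mathsf X^t$ horizontally for a metric connection on the normal bundle, and add the field $-\nu$. The flow of the resulting field $\mathsf Y_0$ is linear on the fibres, projects to $\mathsf X^t$, and multiplies $|\nu|$ by $e^{-t}$.

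Let $\Omega=\frac12\operatorname{diag}(\omega_1^2,\dots,\omega_k^2)$, and let $R$ be such that the ball of radius $R$ contains the tube. Define
\[
\mathsf Y(z)=\chi_1(|\nu(z)|)\,\mathsf Y_0(z)-\chi_2(|z|)\,\Omega z .
\]
Here $\chi_1$ is smooth, equals one on $[0,\varrho]$, is positive on $[0,2\varrho)$ and vanishes afterwards. The smooth function $\chi_2$ vanishes on $[0,R]$, is positive afterwards, and equals one beyond $R+1$. Thus $\mathsf Y(z)+\Omega z$ has compact support.

For a small $\epsilon>0$, put $z(m)=\epsilon^{-1}(m_1,\dots,m_k)$ and $\Gamma(m)=(\langle m,e_i'e_j'\rangle)_{i,j\le k}$, so that $\Gamma(1)=2\Omega$. Let $\Xi$ be a smooth compactly supported matrix function that equals matrix inversion near $2\Omega$. We define
\[
b(x,m)=\epsilon\sum_{i=1}^k\Bigl[\Xi(\Gamma(m))\bigl(\mathsf Y(z(m))+\Omega z(m)\bigr)\Bigr]_ie_i'(x).
\]
This drift satisfies (Reg), and each $C^\ell$ norm of $b(\cdot,m)$ is $O(\epsilon)$, uniformly in $m$.

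Fix $a_1\le1$ such that $\Xi(\Gamma(m))=\Gamma(m)^{-1}$ on $\mathcal R=\{\|m-1\|\le a_1\}$. For small $\epsilon$, the energy estimate in $H$ shows that $\mathcal R$ is forward invariant and absorbs $\cP$. This remains true if a further drift of size $O(\epsilon)$ in $C^s$ is added.

Write $m=(z,y)$, with $y=(1-\Pi_k)m$. In $\mathcal R$, equation \eqref{eq:FP} becomes
\[
\dot z=\mathsf Y(z),\qquad\dot y=\tfrac12y''+\mathcal N(z,y),
\]
where $\mathcal N$ is smooth and $O(\epsilon)$-Lipschitz with values in $H_{s+1}$. Since $\|y'\|^2\ge4\pi^2\|y\|^2$, two solutions in $\mathcal R$ satisfy, for small $\epsilon$,
\begin{equation}\label{eq:contr}
\frac{\ud}{\ud t}\|y-\tilde y\|^2\le-6\|y-\tilde y\|^2+|z-\tilde z|^2 .
\end{equation}
Solutions of the linearised equation satisfy the same inequality. We now fix $\epsilon$.

\subsection{Proof of Theorem \ref{thm:ex}}

\textit{First Step: the attractor.} For $z\in\Sigma$, start the equation at time $-t$ from $(\mathsf X^{-t}z,0)$, which is a positive density. By \eqref{eq:contr}, its $y$ component at time zero converges as $t\to\infty$. The limit $h(z)$ satisfies
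\[
\|h(z)-h(\tilde z)\|^2\le\int_0^\infty e^{-6r}|\mathsf X^{-r}z-\mathsf X^{-r}\tilde z|^2\ud r\le C|z-\tilde z|^2 .
\]
So $\iota(z)=(z,h(z))$ is a Lipschitz embedding into $\cP$ that intertwines the two flows. For $x=(z,y)$ near $\Lambda$, we have $|\nu(z)|+\|y-h(\pi z)\|\le C\dist(x,\Lambda)$. By \eqref{eq:contr},
\begin{equation}\label{eq:track}
\|S_tx-\iota(\mathsf X^t\pi z)\|\le Ce^{-t}\dist(x,\Lambda).
\end{equation}
This gives (Att).

\step{Second Step: {\rm(Hyp)} and {\rm(Mix)}.} Along $\Sigma$, the space $\R^k$ splits invariantly into the unstable bundle of $\mathsf X^t$ and a complement. The complement is the sum of the flow, stable and normal directions, and the linearised flow is bounded on it. Let $\zeta^u$ denote the unstable component of $\zeta\in\R^k$. By the linearised form of \eqref{eq:contr}, the backward orbit of $\zeta^u$ drives a unique solution of the linearised $y$ equation that is bounded on $(-\infty,0]$. Its value $\mathsf L_z\zeta^u$ at time zero is a uniform limit of continuous functions of $z$, hence continuous. The projections $(\zeta,w)\mapsto(\zeta^u,\mathsf L_z\zeta^u)$ are invariant. Their ranges expand like $\zeta^u$, and the linearised flow is bounded on their kernels by \eqref{eq:contr}. This is (Hyp).

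For (Mix), take $J_0=k$, $k_0=1$ and $a_0$ small. The map $v\mapsto\pi z(x+v)$ is a submersion from a ball of $V_k$ to $\Sigma$. It sends $g(v)\ud v$ to a measure whose density has Lipschitz norm at most $C\|g\|_{C^1}$. Now use \eqref{eq:track}, and then \eqref{eq:cor} with the function $\Phi\circ\iota$.

\step{Third Step: {\rm(Acc)}.} First let the solution enter $\mathcal R$. For $|q(t)|\le1$, the control $\epsilon\sum_i[\Gamma(m_t)^{-1}q(t)]_ie_i'$ changes the first equation into $\dot z=\mathsf Y(z)+q$, at a cost of at most $C\int|q|^2\ud t$.

If $|z|>R$, the uncontrolled flow brings $z$ arbitrarily close to the ball of radius $R$. Inside this closed ball and outside the tube $\{|\nu|<2\varrho\}$, the field $\mathsf Y$ vanishes. Moving slowly along a segment there has arbitrarily small cost. So does crossing, in unit time, a short segment with one end at a zero of $\mathsf Y$. We can therefore enter the open tube at arbitrarily small cost. Once there, $|\nu|\to0$ without control, and \eqref{eq:contr} shows that the state belongs to $\cB$. This proves (i).

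\step{Fourth Step: {\rm(ii)} and {\rm(iii)}.} Let $\Phi$ be a smooth function of $z(m)$ that equals $|\nu|^2$ near $\Sigma$. Near $\Lambda$ we have $U_t=e^{-2t}\Phi$. For $m\in\Lambda$, this gives
\[
G_t(m)=2\epsilon^{-2}e^{-2t}\operatorname{Tr}\bigl(\Gamma(m)\mathsf P\bigr)>0,
\]
where $\mathsf P$ is the orthogonal projection on the normal space to $\Sigma$ at $z(m)$. This proves (ii).

Suppose that the supremum in (iii) tends to zero for some $\Phi$. Let $t\to\infty$ at fixed $N$, and then use Theorem \ref{thm:main}(iii). We find that $\Phi(S_t\mu)\to\int\Phi\,\ud\rho$ as $t\to\infty$. If this held for all the observables $z_j$ and $z_j^2$, each $z_j$ would have variance zero under $\rho$. That is impossible, because $\Sigma$ is not a point. \qed

\section{Appendix}

\subsection{Proof of Lemma \ref{lem:flow}}

We use the mild form $S_tx=e^{t\Delta/2}x+\int_0^te^{(t-r)\Delta/2}F(S_rx)\,\ud r$. For $t\le1$ and $a\ge0$, the heat semigroup maps $H_{\ell+a}$ to $H_\ell$ with norm at most $Ct^{-a/2}$. The truncated $F$ has bounded derivatives from $X$ to $H_{s+1}$. The contraction principle and the singular Gronwall lemma \cite[Chapters 3 and 7]{Hen} give (i) for $t\le1$, and the chain rule gives it for all $t$.

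The untruncated $F$ is smooth from $1+H_\ell$ to $H_{\ell+1}$, with derivatives bounded on bounded sets. Solutions starting in $\cP$ remain in $\cP$. The same estimates therefore show that, for small $a$, solutions starting in $\cO$ stay within distance $1$ of $\cP$ up to time $1$. They also show that small $H_\ell$-perturbations of these solutions exist up to time $1$ and depend smoothly on their initial value. The kernel $(t-r)^{-3/4}$ is integrable, so the solution and its derivatives gain half a Sobolev index after any positive time. Finitely many iterations give (ii).

Part (iii) follows from the two-sided heat kernel bounds for a diffusion with bounded drift. \qed

\subsection{Proof of Lemma \ref{lem:sflow}}

For fixed $N$, the coefficients of \eqref{eq:M} have bounded derivatives of all orders. So $\theta\mapsto M_t(f(\theta))$ is differentiable to all orders in every $L^q(\PP)$ \cite[Chapter 9]{DPZ}, and Kolmogorov's criterion gives a smooth version.

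Let $\mathcal S$ be the noise coefficient, and let $\mathbf B=(B,B')$. For $1\le j\le6$, the derivative $Z^j=D^j_\theta M(f(\theta))$ solves
\[
Z^j_t=e^{t\Delta/2}D^jf+\int_0^te^{(t-r)\Delta/2}\bigl(DF(M_r)Z^j_r+P^j_r\bigr)\ud r+\int_0^te^{(t-r)\Delta/2}\bigl(D\mathcal S(M_r)Z^j_r+\tilde P^j_r\bigr)\ud\mathbf B_r .
\]
The terms $P^j$ and $N^{1/4}\tilde P^j$ are bounded by polynomials in the norms of $Z^1,\dots,Z^{j-1}$, and $\|D\mathcal S\|\le CN^{-1/4}$. The Burkholder-Davis-Gundy inequality, the singular Gronwall lemma and induction on $j$ give, for every $q$,
\[
\sup_{t\le T}\|Z^j_t\|_{L^q(\PP)}\le C_q\bigl(1+\|D^jf(\theta)\|\bigr).
\]

Let $\bar Z^j=D^j_\theta S_t(f(\theta))$, and put $Z^0=M$. The difference $Z^0-\bar Z^0$ is $O(N^{-1/4})$ in every $L^q(\PP)$. For $j\ge1$, the difference $Z^j-\bar Z^j$ solves a linear equation in which each source term contains either a factor $N^{-1/4}$ or a difference of lower order. The same induction gives
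\[
\|Z^j_t-\bar Z^j_t\|_{L^p(\PP)}\le CN^{-1/4}\bigl(1+\|D^jf(\theta)\|\bigr).
\]
The sixth derivative of $f$ appears only linearly. We may therefore raise this bound to the power $p$, integrate in $\theta$, and conclude by Morrey's inequality.

In the second step of the proof of Lemma \ref{lem:Q}, two things change. A deterministic forcing, linear in $\theta$, is added to both equations, and it cancels in the difference. Also $B'$ is replaced by $B''$, which is independent of $B$ and whose convolution term is $O(N^{-1/2})$ in every $L^q(\PP)$. The proof is otherwise the same. \qed

\begin{thebibliography}{99}\small
\bibitem{AL} M. Arnese and D. Lacker. Sharp propagation of chaos for mean field Langevin dynamics, control, and games. arXiv:2603.10988.
\bibitem{Ban} S. Banerjee. Metastability and sharp propagation-of-chaos thresholds for mean-field interacting diffusions on the circle. arXiv:2610.08755.
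\bibitem{BD} A. Bernou and M. Duerinckx. Uniform-in-time estimates on the size of chaos for interacting Brownian particles. Preprint, 2024.
\bibitem{BGP} L. Bertini, G. Giacomin and C. Poquet. Synchronization and random long time dynamics for mean-field plane rotators. \emph{Probab. Theory Related Fields} 160 (2014).
\bibitem{BL} O. Butterley and C. Liverani. Smooth Anosov flows: correlation spectra and stability. \emph{J. Mod. Dyn.} 1 (2007).
\bibitem{CC} S. Chan-ashing and Q. Cormier. Metastable confinement of particle systems near linearly stable McKean-Vlasov equilibria. arXiv:2610.13655.
\bibitem{CST} J.-F. Chassagneux, L. Szpruch and A. Tse. Weak quantitative propagation of chaos via differential calculus on the space of measures. \emph{Ann. Appl. Probab.} 32 (2022).
\bibitem{CFIR} F. Cornalba, J. Fischer, J. Ingmanns and C. Raithel. Density fluctuations in weakly interacting particle systems via the Dean-Kawasaki equation. arXiv:2303.00429.
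\bibitem{DPZ} G. Da Prato and J. Zabczyk. \emph{Stochastic Equations in Infinite Dimensions}. Second edition, Cambridge University Press, 2014.
\bibitem{DG} D. Dawson and J. G\"artner. Large deviations from the McKean-Vlasov limit for weakly interacting diffusions. \emph{Stochastics} 20 (1987).
\bibitem{DT} F. Delarue and A. Tse. Uniform in time weak propagation of chaos on the torus. \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.} 61 (2025).
\bibitem{DGPS} M. Delgadino, R. Gvalani, G. Pavliotis and S. Smith. Phase transitions, logarithmic Sobolev inequalities, and uniform-in-time propagation of chaos for weakly interacting diffusions. \emph{Comm. Math. Phys.} 401 (2023).
\bibitem{DJP} A. Djurdjevac, X. Ji and N. Perkowski. Weak error of Dean-Kawasaki equation with smooth mean-field interactions. arXiv:2502.20929.
\bibitem{Dol04} D. Dolgopyat. On differentiability of SRB states for partially hyperbolic systems. \emph{Invent. Math.} 155 (2004).
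\bibitem{DEGZ} A. Durmus, A. Eberle, A. Guillin and R. Zimmer. An elementary approach to uniform in time propagation of chaos. \emph{Proc. Amer. Math. Soc.} 148 (2020).
\bibitem{GL} S. Gou\"ezel and C. Liverani. Banach spaces adapted to Anosov systems. \emph{Ergodic Theory Dynam. Systems} 26 (2006).
\bibitem{Hen} D. Henry. \emph{Geometric Theory of Semilinear Parabolic Equations}. Springer, 1981.
\bibitem{KS} O. Kallenberg and R. Sztencel. Some dimension-free features of vector-valued martingales. \emph{Probab. Theory Related Fields} 88 (1991).
\bibitem{Kif} Yu. Kifer. On small random perturbations of some smooth dynamical systems. \emph{Math. USSR Izv.} 8 (1974).
\bibitem{LL} D. Lacker and L. Le Flem. Sharp uniform-in-time propagation of chaos. \emph{Probab. Theory Related Fields} 187 (2023).
\bibitem{LLL} Z. Lian, P. Liu and K. Lu. SRB measures for a class of partially hyperbolic attractors in Hilbert spaces. \emph{J. Differential Equations} 261 (2016).
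\bibitem{Liv} C. Liverani. On contact Anosov flows. \emph{Ann. of Math.} 159 (2004).
\bibitem{LP} E. Lu\c con and C. Poquet. Periodicity and longtime diffusion for mean field systems in $\R^d$. Preprint, 2021.
\bibitem{MMW} S. Mischler, C. Mouhot and B. Wennberg. A new approach to quantitative propagation of chaos for drift, diffusion and jump processes. \emph{Probab. Theory Related Fields} 161 (2015).
\bibitem{Mos} J. Moser. On the volume elements on a manifold. \emph{Trans. Amer. Math. Soc.} 120 (1965).
\bibitem{Rue} D. Ruelle. Differentiation of SRB states. \emph{Comm. Math. Phys.} 187 (1997).
\bibitem{WG} C. Wormell and G. Gottwald. Linear response for macroscopic observables in high-dimensional systems. arXiv:1907.13490.
\bibitem{You} L.-S. Young. Stochastic stability of hyperbolic attractors. \emph{Ergodic Theory Dynam. Systems} 6 (1986).
\end{thebibliography}

\end{document}
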